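\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Zeros of horizontal $p$-adic measures and non-vanishing of twists of order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnote[0]{\textit{Keywords}: $p$-adic measure; Gowers norms; Non-vanishing of $L$-values}
\footnote[0]{2020 \textit{Mathematics Subject Classification}. Primary: 11R23, 11B30; Secondary: 11G40.}

\begin{abstract}
Let $G$ be a countable product of groups of order $p$. The Fourier transform of a $p$-adic measure on $G$ is a function on the characters of $G$. The horizontal $p$-adic $L$-functions of Kriz and Nordentoft are examples.

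We prove an analogue, for these functions, of the theorems of Weierstrass and Monsky on the zeros of $p$-adic power series. If the transform is non-zero at one character, then it is non-zero on a subset of density one of some coset of finite index through that character. Previously only a positive proportion was known. The result follows from a bound for the probability that the transform is $p$-adically small, and the exponent in this bound is asymptotically optimal.

As an application, we obtain non-vanishing with density one in families of twists of an elliptic curve by characters of order $p$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime number, $\zeta$ a primitive $p$-th root of unity, and $\OO$ the ring of integers of a finite extension of $\Q_p(\zeta)$. We normalize the valuation $v$ by $v(\zeta-1)=1$. A measure $\nu\in\OO[[G]]$ on an abelian pro-$p$ group $G$ has a {\it Fourier transform} $\hat\nu(\chi)=\int_G\chi\,d\nu$, defined on the characters of finite order.

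Many non-vanishing theorems in Iwasawa theory rest on the fact that $\hat\nu$ has few zeros once $\nu\neq0$. For $G=\Z_p$ there are finitely many, by the Weierstrass preparation theorem. For $G=\Z_p^d$, Monsky \cite{Mon} proved that they lie in finitely many cosets of subgroups of smaller corank, so that they have density zero.

Kriz and Nordentoft \cite{KN} attach to an elliptic curve measures on infinite products of finite cyclic $p$-groups, which they call {\it horizontal}. These interpolate central values of twists whose conductor is prime to $p$. For twists of order $p$ the relevant group is
\begin{equation*}
G=\prod_{i\geq1}\Z/p\Z .
\end{equation*}
Its character group $V$ is the union of the character groups $V_n$ of the first $n$ factors, and we measure densities in $V$ along the sequence $(V_n)_n$. The ring $\OO[[G]]$ is not noetherian, and the preparation theorem is not available. Kriz and Nordentoft prove a substitute: if $\nu\neq0$, then $\hat\nu$ is non-zero on a set of positive lower density.

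The function $\chi\mapsto\chi(g)-1$ shows that $\hat\nu$ can vanish on a whole subgroup of finite index. The problem is whether such subgroups are the only obstruction to density one. For instance, one may ask if $\hat\nu$ can vanish exactly on a quadric of infinite rank, which occupies a proportion $1/p$ of every coset of finite index. To our knowledge, this problem has been open. Our first result solves it.

\begin{thm}(Theorem \ref{hor}, Corollary \ref{horcor})\label{thm1}
Let $\nu\in\OO[[G]]$. For an integer $m\geq1$, let $Z_m\subset V$ be the union of all cosets of finite index on which $v(\hat\nu)\geq m$ holds identically.
\begin{enumerate}
\item The set $Z_m$ is a finite union of cosets of finite index.
\item For an integer $K\geq m$, the set $\{\chi\notin Z_m\mid v(\hat\nu(\chi))\geq K\}$ has upper density at most
\begin{equation*}
\delta(m,K):=4m\,p^{-\frac{K-m}{(p-1)m}}.
\end{equation*}
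\item If $\hat\nu(\chi_0)\neq0$, there is a subgroup $W\subset V$ of finite index such that the zeros of $\hat\nu$ in $\chi_0W$ have density zero.
\end{enumerate}
\end{thm}

The examples in the subsection \ref{examples} show that little can be added to this statement. The function $\hat\nu$ may have infinitely many zeros in every coset of finite index through $\chi_0$. The sequence $(Z_m)_m$ need not be stationary. Finally, the rate of decay in $K$ is asymptotically optimal as $m\to\infty$.

We turn to the application. Let $E$ be an elliptic curve over $\Q$. Let $\ell_1,\ell_2,\dots$ be distinct primes of good reduction such that
\begin{equation}\label{TW}
\ell_i\equiv1\pmod{2p},\qquad a_{\ell_i}(E)\not\equiv2\pmod p .
\end{equation}
By the Chebotarev density theorem, such primes have positive density when the mod $p$ representation of $E$ is surjective. Let $V_n$ be the group of Dirichlet characters $\chi$ with $\chi^p=1$ whose conductor divides $\ell_1\cdots\ell_n$, and let $V=\bigcup_nV_n$.

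\begin{thm}(Theorem \ref{ell})\label{thm2}
Assume that $L(E,1)\neq0$. Then there is a subgroup $W\subset V$ of finite index such that $L(E,\chi,1)\neq0$ for all $\chi\in W$ outside a set of density zero.
\end{thm}

We also show that the $p$-adic valuations of the algebraic parts of these values have an exponentially decaying tail. No hypothesis is made on the valuation of the algebraic part of $L(E,1)$. For $p=2$ much is known by other methods (see \cite{Ono}, \cite{Smi}), so the theorem is mainly of interest for odd $p$. In that case, David, Fearnley and Kisilevsky \cite{DFK} predict non-vanishing for almost all characters of order $p$, ordered by conductor. We do not prove their conjecture. Our families are those of \cite{KN}, densities are taken along $(V_n)_n$, and we have no explicit description of $W$.

Theorem \ref{thm1} is deduced from the following statement on finite groups, which is uniform in the group.

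\begin{thm}(Theorem \ref{fin})\label{thm3}
For every integer $K\geq1$ there is a constant $C=C(\OO,K)$ with the following property. Let $F\in\OO[X_1,\dots,X_n]$ and put $f(x)=F(\zeta^{x_1},\dots,\zeta^{x_n})$ for $x\in\F_p^n$. Then there is a subspace $W\subset\F_p^n$ of codimension at most $C$ such that, for every coset $U$ of $W$ and every integer $1\leq m\leq K$, one of the following holds.
\begin{enumerate}
\item We have $v(f(x))\geq m$ for all $x\in U$.
\item The proportion of $x\in U$ with $v(f(x))\geq K$ is at most $\delta(m,K)$.
\end{enumerate}
\end{thm}

This may be compared with the inequality of Carbery and Wright \cite{CW} and with the polynomial Littlewood--Offord theorems (see \cite{MNV}). In those results the bound depends on the degree of the polynomial. Here the degree of $F$ is arbitrary, and its role is played by the valuation of a single value of $f$.

Let us outline the proof. Modulo a fixed power of $\zeta-1$, the function $f$ is a polynomial map of bounded degree. By the regularity lemma of higher order Fourier analysis (\cite{TZ}, \cite{BFHHL}), it factors through a map $\rho\colon\F_p^n\to A$ to a finite abelian $p$-group of bounded order, in such a way that the images of cubes are equidistributed. The linear part of $\rho$ is a quotient $A/A_2$, and it defines $W$.

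We then move a point $a\in A$ along the lines $t\mapsto a+tz$ with $z\in A_2$. The main observation is that one difference along such a line is realized by {\it two} differences on $\F_p^n$. Hence the $j$-th Mahler coefficient of $f$ along the line has valuation at least $2j$. This makes $f$ analytic in $t$ on the whole of $\Z_p$, as in the method of Skolem (cf. \cite{Poo}). The valuation $j$ would not suffice, as the function $\zeta^t$ shows, and this is why the linear part has to be fixed. An analytic function is rarely small, and averaging over $z$ concludes the proof.

The article is organized as follows. Section \ref{adm} characterizes Fourier transforms by their differences and contains two elementary lemmas. In Section \ref{model} we recall the regularity lemma and construct the group $A$. The main results are proved in Section \ref{main}, which ends with the examples. Section \ref{appl} treats elliptic curves.

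The following notation is used in all sections.
\begin{enumerate}
\item We put $\varpi=\zeta-1$ and extend $v$ to $\overline{\Q}_p$. Thus $v(\varpi)=1$ and $v(p)=p-1$. For an integer $j\geq0$ with digit sum $s_p(j)$ in base $p$, we have $v(j!)=j-s_p(j)$.
\item For $x\in\F_p$, we write $|x|$ for its representative in $\{0,\dots,p-1\}$.
\item For a map $F$ between abelian groups, we put $\Delta_hF(x)=F(x+h)-F(x)$. We say that $F$ {\it has degree $\leq d$} if all its $(d+1)$-fold differences vanish.
\item We put $\T=\mathbb{R}/\Z$ and $\ee(t)=\exp(2\pi it)$. The symbols $\E$ and $\Pr$ refer to the uniform measure on a finite set.
\end{enumerate}

\tableofcontents

\section{Admissible functions}\label{adm}

\subsection{Fourier transforms of measures}

\begin{df}
Let $V$ be an $\F_p$-vector space. A function $f\colon V\to\OO$ is {\rm admissible} if
\begin{equation*}
v(\Delta_{h_1}\cdots\Delta_{h_j}f(x))\geq j
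\end{equation*}
for all $j\geq1$ and all $x,h_1,\dots,h_j\in V$.
\end{df}

Equivalently, $f\bmod\varpi^j$ has degree $\leq j-1$ for every $j\geq1$. This property is preserved by translations and by restriction to subspaces.

\begin{lm}\label{char}
For a function $f\colon\F_p^n\to\OO$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] $f$ is an $\OO$-linear combination of the characters $x\mapsto\zeta^{g_1x_1+\cdots+g_nx_n}$.
\item[$(b)$] $f$ is admissible.
\item[$(c)$] $f$ is an $\OO$-linear combination of the functions
\begin{equation*}
\prod_{i=1}^n\varpi^{a_i}\binom{|x_i|}{a_i}\qquad(0\leq a_i\leq p-1).
\end{equation*}
\end{enumerate}
\end{lm}
\begin{proof}
The operator $\Delta_h$ multiplies a character by an element of the form $\zeta^k-1$. This gives $(a)\Rightarrow(b)$. The implication $(b)\Rightarrow(c)$ is Newton's interpolation formula on the box $\{0,\dots,p-1\}^n$.

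The functions in $(a)$ form a ring, so it suffices to prove $(c)\Rightarrow(a)$ for $n=1$. For $0\leq j\leq p-1$, the function $u_j(x)=\prod_{0\leq i<j}(\zeta^x-\zeta^i)$ satisfies $(a)$, hence $(c)$. It vanishes at $0,\dots,j-1$, and $v(u_j(j))=j$. Therefore the matrix which expresses the $u_j$ in terms of the $\varpi^j\binom{|x|}{j}$ is triangular, has entries in $\OO$, and has units on the diagonal. It is thus invertible over $\OO$.
\end{proof}

Let $G$ and $V$ be as in the introduction. The ring $\OO[[G]]$ is the limit of the group rings of $(\Z/p\Z)^n$, and its transition maps correspond to the restriction of Fourier transforms from $V_n$ to $V_{n-1}$. By the lemma, $\nu\mapsto\hat\nu$ identifies $\OO[[G]]$ with the ring of admissible functions on $V$.

\subsection{The degenerate locus}

Let $V$ be an $\F_p$-vector space and $B$ an abelian group. For a map $F\colon V\to B$, let $Z(F)$ be the union of the cosets of finite codimension on which $F$ vanishes identically.

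\begin{lm}\label{clopen}
Assume that $F$ has degree $\leq d$ for some $d\geq0$. Then there is a subspace $W\subset V$ of finite codimension such that $Z(F)$ is a union of cosets of $W$.
\end{lm}
\begin{proof}
We use induction on $d$. If $d=0$, or if $Z(F)$ is empty, we can take $W=V$.

Otherwise $F$ vanishes on a coset $x_0+W_0$ of finite codimension. For $h_1,\dots,h_d\in W_0$, the function $\Delta_{h_1}\cdots\Delta_{h_d}F$ is constant on $V$ and vanishes at $x_0$, so it is zero. Hence, for every $x\in V$, the map $F_x\colon W_0\to B$, $w\mapsto F(x+w)$, has degree $\leq d-1$. Two cosets of finite codimension are either disjoint or meet in a coset of finite codimension. Consequently
\begin{equation*}
Z(F)\cap(x+W_0)=x+Z(F_x).
\end{equation*}
Apply the induction hypothesis to $F_x$, where $x$ runs through a set of representatives of $V/W_0$. The intersection of the finitely many subspaces so obtained has the required property.
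\end{proof}

\begin{df}\label{Zm}
For an admissible function $f\colon V\to\OO$ and an integer $m\geq1$, we put $Z_m(f)=Z(f\bmod\varpi^m)$.
\end{df}

The sets $Z_m(f)$ decrease with $m$. By Lemma \ref{clopen}, each of them is a union of cosets of a single subspace of finite codimension.

\subsection{Small values of a Mahler series}

We give $\Z_p$ the Haar measure of total mass $1$.

\begin{lm}\label{small}
Let $1\leq m\leq K$ be integers. Consider a finite sum
\begin{equation*}
\varphi(t)=\sum_{j\geq0}\lambda_j\binom{t}{j}
\end{equation*}
with $\lambda_j\in\OO$. Assume that $v(\lambda_0)<m$ and that $v(\lambda_j)\geq2j$ for all $j$. Then the set $\{t\in\Z_p\mid v(\varphi(t))\geq K\}$ has measure at most $m\,p^{-\frac{K-m}{(p-1)m}}$.
\end{lm}
\begin{proof}
Write $\varphi(t)=\sum_ia_it^i$. For $j\geq1$ we have $v(j!)\leq j-1$, hence $v(\lambda_j/j!)\geq j+1$. It follows that $v(a_i)\geq i+1$ for $i\geq1$. Let $g=\min_iv(a_i)$, and let $D$ be the largest index with $v(a_D)=g$. Since $a_0=\lambda_0$, we have $g<m$, and therefore $D<m$.

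Over $\overline{\Q}_p$ we can write
\begin{equation*}
\varphi(t)=c\prod_{i}(t-\alpha_i)\prod_k(1-\gamma_kt),\qquad v(\alpha_i)\geq0,\quad v(\gamma_k)>0 .
\end{equation*}
The polynomial $\varphi/c$ is integral and its reduction is monic. Thus $v(c)=g$, and there are $D$ roots $\alpha_i$. For $t\in\Z_p$ we get
\begin{equation*}
v(\varphi(t))=g+\sum_{i=1}^Dv(t-\alpha_i).
\end{equation*}
If this is at least $K$, then $D\geq1$ and $v(t-\alpha_i)\geq s:=(K-m)/m$ for some $i$. For a fixed $i$, any two such $t\in\Z_p$ are congruent modulo $p^{\lceil s/(p-1)\rceil}$. So they form a set of measure at most $p^{-s/(p-1)}$. Summing over $i$ gives the bound.
\end{proof}

\section{A finite model for an admissible function}\label{model}

In this section $V$ is a finite-dimensional $\F_p$-vector space.

\subsection{Reminder on polynomials with values in the circle}

A map $P\colon V\to\T$ of degree $\leq d$ is called a {\it polynomial} of degree $\leq d$. These are the non-classical polynomials of \cite{TZ}. If $P(0)=0$, then $p^dP=0$ (\cite[Lemma 1.7]{TZ}).

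Let $d\geq1$ and let $P$ have degree $\leq d$. The element
\begin{equation*}
D^dP(h_1,\dots,h_d):=\Delta_{h_1}\cdots\Delta_{h_d}P(x)
\end{equation*}
is independent of $x$ and additive in each $h_i$. We put
\begin{equation*}
\beta_d(P)=\E_{h_1,\dots,h_d\in V}\ \ee(D^dP(h_1,\dots,h_d)).
\end{equation*}
This is the $2^d$-th power of the Gowers norm $\|\ee(P)\|_{U^d}$. The next lemma is standard (see \cite{Lov} for the second part).

\begin{lm}\label{bias}
Let $P$ be a polynomial of degree $\leq d$ on $V$, with $d\geq1$.
\begin{enumerate}
\item We have $|\E_x\,\ee(P(x))|^{2^d}\leq\beta_d(P)$.
\item For subspaces $U_1,\dots,U_d$ of $V$, we have
\begin{equation*}
\beta_d(P)\leq\E_{h_1\in U_1,\dots,h_d\in U_d}\ \ee(D^dP(h_1,\dots,h_d)).
\end{equation*}
\end{enumerate}
\end{lm}
\begin{proof}
$1$. Apply the Cauchy--Schwarz inequality $d$ times.

$2$. The right-hand side is the probability, over $h_2,\dots,h_d$, that the additive map $D^dP(-,h_2,\dots,h_d)$ vanishes on $U_1$. So it does not increase when $U_1$ is enlarged. The same holds for each $U_i$, and we enlarge them to $V$ one at a time.
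\end{proof}

The following theorem is the only deep result needed for Theorems \ref{thm1} and \ref{thm3}. It is due to Tao and Ziegler \cite{TZ}. In the form stated here, it is the polynomial regularity lemma of \cite[Section 2]{BFHHL}, combined with the theorem recalled there that a polynomial factor of high rank is uniform. See also \cite{HHL}.

\begin{thm}(\cite{TZ}, \cite{BFHHL})\label{reg}
Let $d,c$ be positive integers and let $\epsilon\colon\Z_{\geq0}\to(0,1)$ be a function. There is a constant $C_0=C_0(p,d,c,\epsilon)$ with the following property. Let $F_1,\dots,F_c$ be polynomials of degree $\leq d$ on a finite-dimensional $\F_p$-vector space $V$. Then there are polynomials $P_1,\dots,P_N$ of degree $\leq d$ on $V$, with $N\leq C_0$ and $P_i(0)=0$, such that the following hold.
\begin{enumerate}
\item Each $F_j(x)$ depends only on $(P_1(x),\dots,P_N(x))$.
\item Let $\lambda_1,\dots,\lambda_N$ be integers such that the $\lambda_iP_i$ are not all zero, and let $e$ be the largest of the degrees of the $\lambda_iP_i$. Then $\beta_e(\sum_i\lambda_iP_i)\leq\epsilon(N)$.
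\end{enumerate}
\end{thm}

In the situation of $2$, the sum $\sum_i\lambda_iP_i$ has degree exactly $e$, since otherwise $\beta_e$ would be $1$. Thus the group $\PP$ generated by $P_1,\dots,P_N$ is a $p$-group of order at most $p^{dN}$, and it is $\epsilon(N)$-uniform in the following sense.

\begin{df}
Let $\PP$ be a finite group of polynomials on $V$ which vanish at $0$, and let $0<\epsilon<1$. We say that $\PP$ is {\rm $\epsilon$-uniform} if $\beta_{\deg Q}(Q)\leq\epsilon$ for every non-zero $Q\in\PP$.
\end{df}

\subsection{Equidistribution of cubes}\label{cubes}

Let $\PP$ be an $\epsilon$-uniform group of polynomials of degree $\leq d$ on $V$. Put $A={\rm Hom}(\PP,\T)$ and let
\begin{equation*}
\rho\colon V\to A,\qquad\rho(x)(Q)=Q(x)
\end{equation*}
be the evaluation map. For $s\geq0$, let $A_s\subset A$ be the annihilator of the elements of $\PP$ of degree $<s$. Here the zero polynomial has degree $-\infty$. We have $A=A_0=A_1\supset A_2\supset\cdots$.

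Fix an integer $r\geq0$. For $h=(h_1,\dots,h_r)\in V^r$ and $S\subset\{1,\dots,r\}$, we put $h_S=\sum_{i\in S}h_i$ and $\Delta_S=\prod_{i\in S}\Delta_{h_i}$. Then $\Delta_S\rho(x)$ lies in $A_{\#S}$, and we have
\begin{equation}\label{newton}
\rho(x+h_I)=\sum_{S\subset I}\Delta_S\rho(x)\qquad(I\subset\{1,\dots,r\}).
\end{equation}
We obtain a map
\begin{equation*}
\kappa_r\colon V\times V^r\to B_r:=\prod_{S\subset\{1,\dots,r\}}A_{\#S},\qquad(x,h)\mapsto(\Delta_S\rho(x))_S .
\end{equation*}
The next proposition is a form of the equidistribution of parallelepipeds, proved by Green and Tao \cite{GT} in large characteristic and extended in \cite{BFHHL}. We give a direct proof of the form we need.

\begin{pr}\label{equi}
For every $b\in B_r$, we have
\begin{equation*}
\Bigl|\Pr(\kappa_r=b)-\frac{1}{\#B_r}\Bigr|\leq\epsilon^{1/2^d}.
\end{equation*}
\end{pr}
\begin{proof}
By Fourier inversion, it is enough to show that the mean of $\psi\circ\kappa_r$ has absolute value at most $\epsilon^{1/2^d}$ for each non-trivial character $\psi$ of $B_r$.

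Extend $\psi$ to $\prod_SA$. It is then given by a family $(Q_S)_S$ of elements of $\PP$. An element of degree $<\#S$ is trivial on $A_{\#S}$, so we may assume that each $Q_S$ is either zero or of degree $\geq\#S$. They are not all zero. Choose $S_0$ such that $e=\deg Q_{S_0}$ is maximal. Then $1\leq e\leq d$ and $\#S_0\leq e$. We have $\psi\circ\kappa_r=\ee(R)$, where
\begin{equation*}
R(x,h)=\sum_S\Delta_SQ_S(x)=\sum_S\sum_{I\subset S}(-1)^{\#S-\#I}Q_S(L_I(x,h))
\end{equation*}
and $L_I$ is the linear map $(x,h)\mapsto x+h_I$. Thus $R$ is a polynomial of degree $\leq e$ on $V^{r+1}$, and
\begin{equation}\label{DR}
D^eR(u_1,\dots,u_e)=\sum_S\sum_{I\subset S}(-1)^{\#S-\#I}D^eQ_S(L_Iu_1,\dots,L_Iu_e).
\end{equation}

Write $S_0=\{i_1,\dots,i_s\}$. We restrict each $u_k$ to one of the $r+1$ coordinate copies of $V$. For $k\leq s$ we take the copy with coordinate $h_{i_k}$, and for $k>s$ the copy with coordinate $x$. Let $y_k\in V$ be the corresponding coordinate of $u_k$. Then $L_Iu_k=0$ if $k\leq s$ and $i_k\notin I$, and $L_Iu_k=y_k$ in all other cases. Hence only the sets $I\supset S_0$ contribute to (\ref{DR}), which becomes
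\begin{equation*}
\sum_{S\supset S_0}\Bigl(\sum_{S_0\subset I\subset S}(-1)^{\#S-\#I}\Bigr)D^eQ_S(y_1,\dots,y_e)=D^eQ_{S_0}(y_1,\dots,y_e).
\end{equation*}
By Lemma \ref{bias}.2, we get $\beta_e(R)\leq\beta_e(Q_{S_0})\leq\epsilon$. By Lemma \ref{bias}.1, we conclude that $|\E\,\ee(R)|\leq\epsilon^{1/2^e}\leq\epsilon^{1/2^d}$.
\end{proof}

\subsection{Construction of the model}

\begin{pr}\label{mod}
For every integer $K\geq1$ there is a constant $C=C(\OO,K)$ with the following property. For every admissible function $f$ on a finite-dimensional $\F_p$-vector space $V$, there exist an abelian $p$-group $A$ of order at most $p^C$, a subgroup $A_2\subset A$, and maps $\rho\colon V\to A$ and $\Gamma\colon A\to\OO/\varpi^K$ such that the following hold.
\begin{enumerate}
\item We have $f\bmod\varpi^K=\Gamma\circ\rho$.
\item For every $a\in A$, we have $0<\Pr(\rho=a)\leq2/\#A$.
\item The composite map $V\to A\to A/A_2$ is a surjective homomorphism.
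\item For $a\in A$, $z\in A_2$ and $j\geq0$, the element $\Delta_z^j\Gamma(a)$ is divisible by $\varpi^{2j}$ in $\OO/\varpi^K$.
\end{enumerate}
\end{pr}
\begin{proof}
The group $\OO/\varpi^K$ is finite. Composing $f\bmod\varpi^K$ with all the homomorphisms $\OO/\varpi^K\to\T$, we obtain $c=\#(\OO/\varpi^K)$ polynomials of degree $\leq K$, which together determine $f\bmod\varpi^K$. Apply Theorem \ref{reg} to them, with $d=K$ and with a function $\epsilon$ such that
\begin{equation*}
\epsilon(N)^{1/2^K}<p^{-KN\cdot4^K}\qquad(N\geq0).
\end{equation*}
Let $\PP$ be the resulting group, and define $A$, $A_s$ and $\rho$ as in the subsection \ref{cubes}. We have $\#A\leq p^{KN}$, so we can take $C=KC_0$. Theorem \ref{reg}.1 provides a map $\Gamma$ satisfying the assertion $1$.

For $r\leq2K$ we have $\#B_r\leq(\#A)^{4^K}$. Proposition \ref{equi} therefore gives
\begin{equation}\label{attain}
0<\Pr(\kappa_r=b)<2/\#B_r\qquad(0\leq r\leq2K,\ b\in B_r).
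\end{equation}
The case $r=0$ is the assertion $2$.

The group $A/A_2$ is dual to the group of elements of $\PP$ of degree $\leq1$. These elements vanish at $0$, so they are additive. Hence $V\to A/A_2$ is a homomorphism. It is surjective by $2$, and the assertion $3$ follows.

We prove $4$. Suppose first that $1\leq j\leq K$, and put $r=2j$. Define $b\in B_r$ by
\begin{equation*}
b_\emptyset=a,\qquad b_{\{2i-1,2i\}}=z\quad(1\leq i\leq j),\qquad b_S=0\ \text{ for all other }S .
\end{equation*}
This is an element of $B_r$ because $z\in A_2$. By (\ref{attain}), there is $(x,h)$ with $\kappa_r(x,h)=b$. By (\ref{newton}), we have $\rho(x+h_I)=a+n(I)z$, where $n(I)$ is the number of pairs $\{2i-1,2i\}$ contained in $I$. Hence
\begin{equation}\label{two}
\Delta_{h_1}\cdots\Delta_{h_{2j}}f(x)\equiv\sum_{I\subset\{1,\dots,2j\}}(-1)^{\#I}\,\Gamma(a+n(I)z)\pmod{\varpi^K}.
\end{equation}
Let $\tau$ be the translation by $z$, acting on functions on $A$. The four subsets of a pair contribute the operator $1-1-1+\tau=\Delta_z$. So the right-hand side of (\ref{two}) is $\Delta_z^j\Gamma(a)$. The left-hand side is divisible by $\varpi^{2j}$, since $f$ is admissible.

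This proves $4$ for $j\leq K$. In particular $\Delta_z^K\Gamma$ is identically zero, which gives the remaining cases.
\end{proof}

\section{Zeros of admissible functions}\label{main}

Recall that $\delta(m,K)=4m\,p^{-\frac{K-m}{(p-1)m}}$. For a fixed $m$, it tends to $0$ as $K\to\infty$.

\subsection{The finite-dimensional case}

In view of Lemma \ref{char}, the following is Theorem \ref{thm3}.

\begin{thm}\label{fin}
Let $K\geq1$ be an integer and let $C=C(\OO,K)$ be as in Proposition \ref{mod}. Let $f$ be an admissible function on a finite-dimensional $\F_p$-vector space $V$. Then there is a subspace $W\subset V$ of codimension at most $C$ with the following property. If $1\leq m\leq K$ and if a coset $U$ of $W$ contains a point $x_0$ with $v(f(x_0))<m$, then
\begin{equation*}
\Pr_{x\in U}\bigl(v(f(x))\geq K\bigr)\leq\delta(m,K).
\end{equation*}
\end{thm}
\begin{proof}
Take $A$, $A_2$, $\rho$ and $\Gamma$ as in Proposition \ref{mod}, and let $W$ be the kernel of $V\to A/A_2$. Put $a=\rho(x_0)$. Then $U=\rho^{-1}(a+A_2)$, and $\#U/\#V=\#A_2/\#A$. Let $\theta$ be the proportion of $z\in A_2$ with $\Gamma(a+z)=0$. By Proposition \ref{mod}.1 and \ref{mod}.2, we have
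\begin{equation}\label{theta}
\Pr_{x\in U}\bigl(v(f(x))\geq K\bigr)\leq2\theta .
\end{equation}

Fix $z\in A_2$. By Proposition \ref{mod}.4, we can lift $\Delta_z^j\Gamma(a)$ to an element $\lambda_j\in\OO$ with $v(\lambda_j)\geq2j$. We take $\lambda_0=f(x_0)$, and $\lambda_j=0$ when $2j\geq K$. Newton's formula gives
\begin{equation*}
\Gamma(a+tz)\equiv\sum_j\lambda_j\binom{t}{j}\pmod{\varpi^K}
\end{equation*}
for all integers $t\geq0$. Since $A$ is a finite $p$-group, it is a $\Z_p$-module, and the congruence extends to all $t\in\Z_p$ by continuity. By Lemma \ref{small}, the set of $t\in\Z_p$ with $\Gamma(a+tz)=0$ has measure at most $\delta(m,K)/4$.

On the other hand, multiplication by $t\in\Z_p^\times$ permutes $A_2$. So, for each such $t$, the proportion of $z\in A_2$ with $\Gamma(a+tz)=0$ is $\theta$. Computing the measure of
\begin{equation*}
\{(t,z)\in\Z_p^\times\times A_2\mid\Gamma(a+tz)=0\}
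\end{equation*}
in two ways, we get $(1-\frac1p)\theta\leq\delta(m,K)/4$. Thus $\theta\leq\delta(m,K)/2$, and the theorem follows from (\ref{theta}).
\end{proof}

\subsection{The horizontal case}

Let $V$ be the union of an increasing sequence of finite-dimensional $\F_p$-vector spaces $V_n$. The upper and lower densities of a subset $X\subset V$ are the upper and lower limits of $\#(X\cap V_n)/\#V_n$. A coset of finite codimension $c$ has density $p^{-c}$.

The subspace of $V_n$ given by Theorem \ref{fin} depends on $n$. Its equations may involve only coordinates which escape to infinity with $n$, and such equations are lost in the limit. The main point of the next proof is that they are not needed.

\begin{thm}\label{hor}
Let $f\colon V\to\OO$ be admissible and let $1\leq m\leq K$ be integers. Then $Z_m(f)$ is a finite union of cosets of finite codimension, and the set
\begin{equation*}
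X=\{x\in V\setminus Z_m(f)\mid v(f(x))\geq K\}
\end{equation*}
has upper density at most $\delta(m,K)$.
\end{thm}
\begin{proof}
The first assertion is Lemma \ref{clopen}. For each $n$, choose a linear map $L_n\colon V_n\to\F_p^C$ whose kernel is the subspace given by Theorem \ref{fin} for $f|_{V_n}$. Let $\Sigma_n\subset L_n(V_n)$ be the set of $a$ such that $v(f)\geq m$ on the whole fiber $L_n^{-1}(a)$.

Choose an infinite set $\mathcal N$ of indices along which $\#(X\cap V_n)/\#V_n$ tends to the upper density of $X$. The set $V$ is countable and $\F_p^C$ is finite. So, after replacing $\mathcal N$ by an infinite subset three times, we may assume the following.
\begin{enumerate}
\item For each $x\in V$, the value $L_n(x)$ is constant for large $n\in\mathcal N$. We denote it by $L(x)$. The map $L\colon V\to\F_p^C$ is linear.
\item The set $\Sigma_n=\Sigma$ is independent of $n\in\mathcal N$.
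\item The image $J$ of $(L,L_n)\colon V_n\to\F_p^C\times\F_p^C$ is independent of $n\in\mathcal N$.
\end{enumerate}
We claim that
\begin{equation}\label{claim}
L_n^{-1}(\Sigma)\subset Z_m(f)\qquad(n\in\mathcal N).
\end{equation}
Granting this, $X\cap V_n$ meets only those fibers of $L_n$ which contain a point with $v(f)<m$. Theorem \ref{fin} then gives $\#(X\cap V_n)/\#V_n\leq\delta(m,K)$ for $n\in\mathcal N$, as required.

To prove (\ref{claim}), let $y\in V_n$ be a point with $a:=L_n(y)\in\Sigma$, and put $b=L(y)$. It suffices to show that $v(f)\geq m$ on $L^{-1}(b)$, since this is a coset of finite codimension through $y$.

We have $(b,a)\in J$. We also have $(b,b)\in J$, because $L_{n'}(y)=L(y)$ for large $n'\in\mathcal N$. Hence $(0,a-b)\in J$. So, for every $n'\in\mathcal N$, there is $w_{n'}\in V_{n'}$ with
\begin{equation*}
L(w_{n'})=0,\qquad L_{n'}(w_{n'})=a-b .
\end{equation*}
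Let $x\in L^{-1}(b)$. Choose $n_1<\dots<n_m$ in $\mathcal N$ successively, in such a way that the points $x,w_{n_1},\dots,w_{n_{k-1}}$ lie in $V_{n_k}$ and that $L_{n_k}$ agrees with $L$ on them.

Let $I$ be a non-empty subset of $\{1,\dots,m\}$, with largest element $k$. The point $x_I=x+\sum_{i\in I}w_{n_i}$ lies in $V_{n_k}$, and
\begin{equation*}
L_{n_k}(x_I)=b+(a-b)=a\in\Sigma .
\end{equation*}
Thus $v(f(x_I))\geq m$. The difference $\Delta_{w_{n_1}}\cdots\Delta_{w_{n_m}}f(x)$ is an alternating sum of $f(x)$ and the $f(x_I)$. It has valuation at least $m$, since $f$ is admissible. Therefore $v(f(x))\geq m$, and the claim is proved.
\end{proof}

\begin{cor}\label{horcor}
Let $f\colon V\to\OO$ be admissible.
\begin{enumerate}
\item Let $x_0\in V$ and let $m$ be an integer with $v(f(x_0))<m$. Then there is a subspace $W\subset V$ of finite codimension such that, for all integers $K\geq m$,
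\begin{equation*}
\limsup_{n\to\infty}\ \Pr_{w\in W\cap V_n}\bigl(v(f(x_0+w))\geq K\bigr)\leq\delta(m,K).
\end{equation*}
In particular, the zeros of $f$ in $x_0+W$ have density zero.
\item Let $d(f)$ be the limit of the densities of the sets $Z_m(f)$. As $K\to\infty$, both the upper and the lower density of $\{x\in V\mid v(f(x))\geq K\}$ tend to $d(f)$. In particular, the zeros of $f$ have upper density at most $d(f)$.
\end{enumerate}
\end{cor}
\begin{proof}
$1$. By Lemma \ref{clopen}, the set $Z_m(f)$ is a union of cosets of some subspace $W$ of finite codimension. It does not contain $x_0$, so it is disjoint from $x_0+W$. Hence the admissible function $g(w)=f(x_0+w)$ on $W$ satisfies $Z_m(g)=\emptyset$. Apply Theorem \ref{hor} to $g$ and the spaces $W\cap V_n$.

$2$. The set in question contains $Z_K(f)$, so its lower density is at least $d(f)$. For $m\leq K$, Theorem \ref{hor} bounds its upper density by the density of $Z_m(f)$ plus $\delta(m,K)$. Let first $K$ and then $m$ tend to infinity.
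\end{proof}

Theorem \ref{thm1} follows by taking $f=\hat\nu$.

\subsection{Examples: sharpness of the results}\label{examples}

First we show that the set of zeros need not be a finite union of cosets, even up to density zero.

\begin{pr}\label{cantor}
There is an admissible function $f$ on $V=\bigoplus_{i\geq1}\F_p$ with the following properties.
\begin{enumerate}
\item The zeros of $f$ have positive density.
\item Every coset of finite codimension contains a coset of finite codimension on which $f$ has no zero.
\end{enumerate}
In particular, the sequence $(Z_m(f))_m$ is not stationary.
\end{pr}
\begin{proof}
Choose disjoint sets of indices $I_1,I_2,\dots$ with $\#I_k=k$, and put
\begin{equation*}
f(x)=\sum_{k\geq1}\prod_{i\in I_k}(\zeta^{x_i}-1).
\end{equation*}
On each $V_n$ the sum is finite, so $f$ is admissible by Lemma \ref{char}. The $k$-th term is either zero or of valuation $k$. Hence $f(x)=0$ if and only if every $I_k$ contains an index $i$ with $x_i=0$. The zeros thus have density $\prod_k(1-(1-\frac1p)^k)>0$.

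Let $U$ be a coset of a subspace $W$ of finite codimension. If the projection $W\to\F_p^{I_k}$ is not surjective, then some non-zero linear form in the variables $(x_i)_{i\in I_k}$ vanishes on $W$. Such forms for distinct $k$ are linearly independent, so the projection is surjective for some $k$. For this $k$, the conditions $x_i=1$ $(i\in I_k)$ define a coset of finite codimension in $U$ without zeros.

If the sequence $(Z_m(f))_m$ were stationary, its limit would be a union of cosets on which $f$ vanishes. It would be empty by $2$, and this contradicts $1$ and Corollary \ref{horcor}.2.
\end{proof}

For the remaining examples, let $V_n$ have the basis $e_1,e'_1,\dots,e_n,e'_n$. Define a function $T\colon V\to\Z$ by
\begin{equation*}
T\Bigl(\sum_i(x_ie_i+y_ie'_i)\Bigr)=\sum_i|x_i||y_i| .
\end{equation*}

\begin{lm}\label{T}
\begin{enumerate}
\item For every $j\geq0$, the function $\varpi^{2j}\binom{T}{j}$ is admissible.
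\item Let $W\subset V$ be a subspace of finite codimension and let $x\in V$. Then there are infinitely many $w\in W$ with $T(x+w)=T(x)+1$.
\end{enumerate}
\end{lm}
\begin{proof}
$1$. On $V_n$, the function $\binom{T}{j}$ is an integer-valued polynomial of total degree $2j$ in the $|x_i|$ and the $|y_i|$. It is therefore a $\Z$-linear combination of products $\prod_i\binom{|x_i|}{a_i}\binom{|y_i|}{b_i}$ with $\sum_i(a_i+b_i)\leq2j$. A product in which some $a_i$ or $b_i$ is at least $p$ vanishes. Now apply Lemma \ref{char}.

$2$. There is an infinite set of indices $i$ on which the image of $(e_i,e'_i)$ in $(V/W)^2$ is constant. Take three distinct indices $i,j,k$ in this set which do not occur in $x$. Then $w=e_i-e_j+e'_i-e'_k$ has the required property.
\end{proof}

\begin{pr}\label{sharp}
\begin{enumerate}
\item The admissible function $f=\varpi^2(T-1)$ is non-zero at $0$, and it has infinitely many zeros in every subspace of finite codimension.
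\item Let $r\geq1$ and put $\mu=r+(p-1)\lceil\log_p(r+1)\rceil$. Then $f=\varpi^\mu T^r$ is admissible and $Z_{\mu+1}(f)=\emptyset$. For $K>\mu$, the set $\{x\mid v(f(x))\geq K\}$ has density
\begin{equation*}
p^{-\left\lceil\frac{K-\mu}{(p-1)r}\right\rceil}.
\end{equation*}
\end{enumerate}
\end{pr}
\begin{proof}
$1$. This follows from Lemma \ref{T} with $x=0$.

$2$. We have $T^r=\sum_{j=1}^rS(r,j)\,j!\binom{T}{j}$, where the Stirling numbers $S(r,j)$ are integers. For $j\leq r$ we have $\mu\geq j+s_p(j)$, that is, $\mu+v(j!)\geq2j$. Hence $f$ is admissible by Lemma \ref{T}.1. By Lemma \ref{T}.2, the function $T$ takes a value prime to $p$ on every coset of finite codimension. So $Z_{\mu+1}(f)$ is empty.

On $V_n$, the function $T$ is a sum of $n$ independent and identically distributed variables, which take the values $0$ and $1$ with positive probability. It therefore becomes equidistributed modulo each power of $p$ as $n\to\infty$. The last assertion follows from $v(f)=\mu+(p-1)r\cdot{\rm ord}_p(T)$.
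\end{proof}

Since $(\mu+1)/r\to1$ as $r\to\infty$, the factor $\frac{1}{(p-1)m}$ in the exponent of $\delta(m,K)$ cannot be replaced by $\frac{c}{(p-1)m}$ for any constant $c>1$.

\section{Twists of elliptic curves}\label{appl}

Fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\overline{\Q}_p$, and take $\OO=\Z_p[\zeta]$. Let $E$ be an elliptic curve over $\Q$, with newform $\phi=\sum_na_nq^n$ and real period $\Omega$. For an even primitive Dirichlet character $\chi$, we put
\begin{equation*}
L^*(\chi)=\tau(\bar\chi)L(E,\chi,1)/\Omega ,
\end{equation*}
where $\tau(\bar\chi)$ is the Gauss sum.

\subsection{Preliminaries on modular symbols}

For $r\in\Q$, let
\begin{equation*}
[r]=\frac{\pi}{\Omega}\int_0^\infty\bigl(\phi(r+iy)+\phi(-r+iy)\bigr)dy .
\end{equation*}
For an integer $M\geq1$, define
\begin{equation*}
\theta_M=\sum_{a\in(\Z/M\Z)^\times}[a/M]\,\sigma_a^{-1},
\end{equation*}
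where $\sigma_a$ denotes $a$ regarded as an element of the group ring of $(\Z/M\Z)^\times$. We use the following standard facts (see \cite[Section 1]{MT}).
\begin{enumerate}
\item There is an integer $D\geq1$ such that $D[r]\in\Z$ for all $r\in\Q$.
\item If $\chi$ is an even primitive character modulo $M$, then $\chi(\theta_M)=L^*(\chi)$.
\item If $\ell\nmid M$ is a prime of good reduction, then the image of $\theta_{M\ell}$ in the group ring of $(\Z/M\Z)^\times$ is $(a_\ell-\sigma_\ell-\sigma_\ell^{-1})\theta_M$.
\end{enumerate}

Let $\ell_1,\ell_2,\dots$ be distinct primes of good reduction which satisfy (\ref{TW}), and put $M_n=\ell_1\cdots\ell_n$. Let $G_n\cong(\Z/p\Z)^n$ be the largest quotient of $(\Z/M_n\Z)^\times$ killed by $p$. Let $V_n$ be its character group and $V=\bigcup_nV_n$. All characters in $V$ are even, since $\ell_i\equiv1\pmod{2p}$. We identify them with the associated primitive characters.

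The next lemma is the construction of the horizontal $p$-adic $L$-function of Kriz and Nordentoft. We recall the proof in our setting.

\begin{lm}(\cite{KN})\label{Lp}
There is an admissible function $f\colon V\to\OO$ such that $v(f(\chi))=v(D\cdot L^*(\chi))$ for all $\chi\in V$.
\end{lm}
\begin{proof}
Put $u_i=a_{\ell_i}-\sigma_{\ell_i}-\sigma_{\ell_i}^{-1}\in\Z_p[G_{i-1}]$. This ring is local, and the augmentation $a_{\ell_i}-2$ of $u_i$ is prime to $p$. So $u_i$ is a unit. For $n\geq i-1$, the Chinese remainder theorem identifies $G_{i-1}$ with a direct factor of $G_n$, and we regard $u_i$ as a unit of $\Z_p[G_n]$. Let $\bar\theta_n$ be the image of $D\theta_{M_n}$ in $\Z_p[G_n]$. By the fact $3$, the elements
\begin{equation*}
\nu_n=(u_1\cdots u_n)^{-1}\bar\theta_n
\end{equation*}
are compatible with the projections $G_n\to G_{n-1}$. Hence $f(\chi)=\chi(\nu_n)$ for $\chi\in V_n$ defines a function on $V$. It is admissible by Lemma \ref{char}.

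Let $M$ be the conductor of $\chi\in V_n$. The facts $2$ and $3$ give
\begin{equation*}
\chi(\bar\theta_n)=D\cdot L^*(\chi)\prod_{\ell\mid M_n/M}\bigl(a_\ell-\chi(\ell)-\bar\chi(\ell)\bigr).
\end{equation*}
Each factor of the product is congruent to $a_\ell-2$ modulo $\varpi$, so it is a unit. The elements $\chi(u_i)$ are units as well, and the lemma follows.
\end{proof}

\subsection{Non-vanishing with density one}

\begin{thm}\label{ell}
Let $\chi_0\in V$ be a character with $L(E,\chi_0,1)\neq0$, and let $m$ be an integer greater than $v(D\cdot L^*(\chi_0))$. Then there is a subgroup $W\subset V$ of finite index with the following properties.
\begin{enumerate}
\item For every integer $K\geq m$, we have
\begin{equation*}
\limsup_{n\to\infty}\frac{\#\{\chi\in W\cap V_n\mid v(D\cdot L^*(\chi_0\chi))\geq K\}}{\#(W\cap V_n)}\leq4m\,p^{-\frac{K-m}{(p-1)m}}.
\end{equation*}
\item We have
\begin{equation*}
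\lim_{n\to\infty}\frac{\#\{\chi\in W\cap V_n\mid L(E,\chi_0\chi,1)\neq0\}}{\#(W\cap V_n)}=1 .
\end{equation*}
\end{enumerate}
\end{thm}
\begin{proof}
The assertion $1$ is Corollary \ref{horcor}.1 for the function $f$ of Lemma \ref{Lp} and the point $\chi_0$. A character with $L(E,\chi_0\chi,1)=0$ is counted in $1$ for every $K$. Since $W$ does not depend on $K$, the assertion $2$ follows by letting $K$ tend to infinity.
\end{proof}

Theorem \ref{thm2} is the case where $\chi_0$ is the trivial character.

\end{document}
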